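# A short proof of the Amir–Boneh dynamic suffix array theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir and Boneh showed that the suffix array of a string can be maintained under insertions, deletions and substitutions with $\tilde O(n^{2/3})$ update time and $O(\log^5 n)$ query time. We give a short proof that replaces their case analysis of periodic occurrences by one counting formula. The resulting structure is deterministic and answers both suffix array and inverse suffix array queries in $O(\log^4 n)$ time. A short addendum lowers the update time to $\tilde O(\sqrt n)$, which also gives their theorem on inverse suffix arrays.

## 1. Introduction

For a text $T[1..n]$, $\mathrm{SA}[r]$ is the starting position of the $r$-th smallest suffix, and $\mathrm{ISA}$ is the inverse permutation. An *edit* inserts, deletes or substitutes one letter. Throughout, $n$ is the current length and $\tilde O$ hides factors polylogarithmic in $n$.

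**Known results.** Amir and Boneh [1] first obtained $\tilde O(k)$ update time with $\tilde O(n/k)$ query time. The main theorem of their second paper [2] gives SA queries in $O(\log^5 n)$ time and edits in $\tilde O(n^{2/3})$ time, using $\tilde O(n)$ space. A separate structure in [2] gives ISA queries in $O(\log^4 n)$ time and supports only substitutions, in $\tilde O(\sqrt n)$ time.

The best bounds I know are due to Kempa and Kociumaka [3]. For polynomial alphabets they are $O(\log^4 n)$ for SA, $O(\log^5 n)$ for ISA and $O(\log^{3+o(1)}n)$ per update, all deterministic and worst-case.

Both known proofs of the main theorem of [2] are long.

- The proof in [2] builds on [1]. It classifies occurrences as central, borderline or marginal, separates one periodic case from three aperiodic ones, and uses more than a dozen kinds of four-dimensional range queries.
- The proof in [3] develops a new dynamic locally consistent parsing and a hierarchy of dynamic synchronizing sets. It has separate query algorithms for periodic and nonperiodic positions.

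**Results.** We work in the word RAM, and letters are integers that fit in a word.

> **Theorem 1.** There is a deterministic data structure with $\tilde O(n)$ space and preprocessing time that supports edits in $\tilde O(n^{2/3})$ time and SA and ISA queries in $O(\log^4 n)$ time. All bounds are worst-case.

> **Theorem 2.** The same holds with $\tilde O(\sqrt n)$ time per edit.

Theorem 1 contains the main theorem of [2], and its proof ends in Section 6. Theorem 2 contains both results of [2]. The contribution is the simpler proof; we do not match the update time of [3].

**What is new.** As in [2], we use a search tree to find a long prefix of the desired suffix. We choose an anchor inside that prefix, and then select among the occurrences of the anchor that have the correct left and right contexts. These occurrences form arithmetic progressions. The difficulty in [2] is that the context conditions cut each progression at places that depend on the query. Three observations remove it.

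1. If the anchor is first slid left along its progression, as far as the prefix allows, then the left condition can only separate the first element of a progression from the rest. That cut can be made in advance (Lemma 6).
2. The right condition describes an interval in suffix order, so binary search handles it.
3. Counting in whole progressions takes one formula, whatever their periods, lengths and directions (Lemma 5).

The gram trees, the progressions, the order described in Lemma 4 and the choice of anchors in Section 6 come from [1, 2]. We prove everything we need about them. Combining reversed left contexts with range searching is standard in text indexing; see the discussion in [3].

## 2. Tools

A *position* is an element of $[1..n]$. Pad $T$ on the right with infinitely many copies of a new smallest letter $\#$. Write $T[a..b)=T[a]\cdots T[b-1]$, and let $T_a$ be the padded suffix starting at $a$. The *$h$-gram* of position $a$ is $T[a..a+h)$. A gram containing $\#$ belongs to only one position.

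Besides balanced search trees, we use three standard results. All three are also used in [2].

- **Periodicity** [4]. If a string of length at least $p+q$ has periods $p$ and $q$, then it has period $\gcd(p,q)$.
- **Longest common extensions (LCE)** [5]. There is a deterministic linear-space structure, with polylogarithmic worst-case time per edit, that returns the length of the longest common prefix of two suffixes, or of the longest common suffix of two prefixes, in $O(\log^2 n)$ time. Hence two fragments of $T$ can be compared, forwards or backwards, in $O(\log^2 n)$ time.
- **Range sums** [6, Chapter 5]. A static set of $m$ weighted points in $\mathbb Z^3$ can be preprocessed in $O(m\log^2 m)$ time and space so that the total weight in any axis-parallel box is found in $O(\log^2 m)$ time. This is the layered range tree, with prefix sums stored in its last-level arrays.

We keep the letters of $T$ in a balanced tree with subtree sizes and parent pointers. Other dynamic structures refer to a position by its node. Nodes and indices can be converted into each other in $O(\log n)$ time, so edits require no renumbering.

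The *$h$-gram tree* is a balanced tree, with subtree sizes, that holds all positions sorted by $h$-gram, with ties broken by position. It takes $O(n)$ space and can be built in $\tilde O(n)$ time.

It can also be updated in $\tilde O(h)$ time per edit. Only the edited position and the $h-1$ positions before it are affected, since all others keep their grams and their relative order. We remove the affected positions, perform the edit, and insert the affected positions of the new text.

## 3. Chains

Fix an even $k\ge2$ and maintain the $k$-gram tree. *Link* two positions if they have the same $k$-gram and are at distance at most $k/2$. The connected components are called *chains*. A chain may consist of a single position.

**Lemma 3.** Suppose a chain with $k$-gram $w$ has at least two elements, and let $p$ be the shortest period of $w$. Then $p\le k/2$, and the chain is an arithmetic progression with difference $p$. The chain of any position, described by its endpoints and difference, can be found in $O(\log^2 n)$ time.

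*Proof.* Let $a<b$ be linked elements of the chain. Then $b-a$ is a period of $w$, so $p\le b-a\le k/2$. By the periodicity lemma and the minimality of $p$, $p$ divides $b-a$. The two occurrences of $w$ overlap in at least $p$ letters, so $T[a..b+k)$ has period $p$. Thus $w$ occurs at $a,a+p,\dots,b$. Every link can therefore be replaced by links of length $p$, and the chain is a progression.

A position is alone in its chain unless it is linked to one of its two neighbours in the $k$-gram tree. If it is, we obtain consecutive elements $b$ and $b+p$ of the chain. Two LCE queries extend $T[b..b+p+k)$ to a maximal fragment with period $p$. The chain consists of the positions congruent to $b$ modulo $p$ whose $k$-grams lie inside that fragment. ∎

For $w$ and $p$ as in Lemma 3, put $w^+=w[1..p]\,w$. This is the string covered by two consecutive occurrences in a chain. For every occurrence $a$ of $w$,

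$$
\begin{aligned}
a\text{ is not last in its chain}&\iff T_a\text{ begins with }w^+,\\
a\text{ is not first in its chain}&\iff T[1..a+k)\text{ ends with }w^+.
\end{aligned}\tag{1}
$$

## 4. A static structure for a family of chains

Let $F$ be any family of $m$ chains, and call their elements *members*. The structure in this section is built in $\tilde O(m)$ time and space, however many members there are.

### Codes

Number the chains $1,\dots,m$ in increasing order of the suffixes at their last elements. Chains with the same $k$-gram receive consecutive numbers.

Call a chain with $k$-gram $w$ *high* if both of the following hold:

- some chain in $F$ with $k$-gram $w$ has at least two elements;
- the suffix at its own last element is greater than $w^+$.

All other chains are *low*. When the first condition holds, $w^+$ is a known fragment of $T$. So numbering and classifying the chains takes $O(m\log m)$ comparisons.

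For a member $a$, let $e(a)<n$ be the number of elements after $a$ in its chain. Define

$$
\mathrm{row}(a)=\begin{cases}e(a)&\text{if its chain is low},\\ 2n-e(a)&\text{if its chain is high},\end{cases}
\qquad
\mathrm{code}(a)=\bigl(\mathrm{row}(a),\ \text{number of its chain}\bigr).
$$

Distinct members have distinct codes, and we order codes lexicographically. We store $F$ both by number and sorted by last position. With Lemma 3, this lets us convert between a member and its code in $O(\log^2 n)$ time.

**Lemma 4.** If members $a\ne b$ have the same $k$-gram $w$, then $T_a<T_b$ if and only if $\mathrm{code}(a)<\mathrm{code}(b)$.

*Proof.* By symmetry assume $e(a)\le e(b)$. Advance both positions $e(a)$ steps along their chains, reaching $a'$ and $b'$. Both skip the same letters, so $T_a<T_b$ if and only if $T_{a'}<T_{b'}$. The position $a'$ is last in its chain.

If $e(a)=e(b)$, then $b'$ is last too, so the suffixes are ordered as the chain numbers are. The rows are equal unless one chain is low and the other is high. In that case the low chain has both the smaller row and the smaller number.

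If $e(a)<e(b)$, then by (1), $T_{b'}$ begins with $w^+$ and $T_{a'}$ does not. Hence $T_{a'}<T_{b'}$ exactly when the chain of $a$ is low. Since
$$e(a)<e(b)<2n-e(b)<2n-e(a),$$
we have $\mathrm{row}(a)<\mathrm{row}(b)$ if that chain is low, and $\mathrm{row}(a)>\mathrm{row}(b)$ if it is high. ∎

### Pieces

Split each chain of $F$ into at most two *pieces*: its first element, and the rest. The *key* of a piece with first element $a$ is $T[1..a+k)$ read backwards. Sort the pieces by key. An *interval of pieces* means an interval in this order.

**Lemma 5.** After $\tilde O(m)$ preprocessing, the following query takes $O(\log^2 n)$ time: given an interval $I$ of pieces and a pair $(y,c)$, count the members of these pieces whose code is at most $(y,c)$.

*Proof.* Call $\{(y_0,c_0),(y_0+1,c_0),\dots\}$ the *ray* from $(y_0,c_0)$. It contains $y-y_0+[c_0\le c]$ pairs that are at most $(y,c)$ if $y_0\le y$, and none otherwise. Here $[\cdot]$ is 1 or 0 according to whether the condition holds.

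The codes of a piece have one chain number and consecutive rows, so they form the difference of two rays. For the $s$-th piece, store each of these rays as a point $(s,y_0,c_0)$. Give the larger ray the sign $\sigma=+1$ and the subtracted ray the sign $\sigma=-1$. The answer is

$$\sum_{s\in I,\ y_0\le y}\sigma\cdot\bigl(y-y_0+[c_0\le c]\bigr),$$

where the sum is over stored points. It is computed by three range sums, with weights $\sigma$ or $\sigma y_0$. ∎

The next lemma shows that whole pieces are all we will need.

**Lemma 6.** Let $i$ be a position, and let $a$ be the smallest element of some chain that is at least $i$. Put $Q=T[i..a+k)$ and
$$C=\{\text{members } b : T[1..b+k)\text{ ends with }Q\}.$$
Then $C$ is the union of an interval of pieces, and this interval can be found in $O(\log^3 n)$ time.

*Proof.* All elements of $C$ have the same $k$-gram $w$ as $a$. Suppose that some $b\in C$ is not first in its chain, and let $p$ be the shortest period of $w$. By (1), $T[1..b+k)$ ends with $w^+$ as well as with $Q$.

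If $|Q|\ge|w^+|$, then $Q$ ends with $w^+$. This puts $a-p\ge i$ in the chain of $a$, contrary to the choice of $a$. So $Q$ is a suffix of $w^+$. By (1) again, every element of the chain of $b$ other than the first belongs to $C$.

Thus each piece is either contained in $C$ or disjoint from it. The pieces contained in $C$ are those whose keys begin with the reverse of $Q$. They form an interval, which we find by binary search. ∎

## 5. Answering queries

Let $\ell\ge k$. Call $F$ an *$\ell$-cover* if, given any position $i$ whose $\ell$-gram contains no $\#$, we can find in $O(\log^2 n)$ time an offset $d\in[0..\ell-k]$ such that

$$j+d\text{ is a member for every position }j\text{ with the same }\ell\text{-gram as }i.\tag{2}$$

**Proposition 7.** Given the $k$-gram tree, the $\ell$-gram tree and the structure of Section 4 for an $\ell$-cover, SA and ISA queries take $O(\log^4 n)$ time.

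*Proof.* **Step 1: find the first $\ell$ letters.** For a query $\mathrm{ISA}[i]$, the position $i$ is given. For a query $\mathrm{SA}[r]$, let $i$ be the $r$-th position in the $\ell$-gram tree.

Let $P=T[i..i+\ell)$, and let $J$ be the set of positions with $\ell$-gram $P$. One search in the tree gives the number $g$ of positions with a smaller $\ell$-gram. The set $J$ occupies ranks $g+1,\dots,g+|J|$ both in the tree and in the suffix array. It remains to rank or select within $J$. If $P$ contains $\#$, then $J=\{i\}$ and we are done.

**Step 2: choose an anchor and slide it left.** Obtain an offset $d$ satisfying (2). Using Lemma 3, decrease $d$ so that $i+d$ becomes the smallest element of the same chain that is at least $i$.

The linked $k$-grams that we pass all lie inside $P$, so the same links exist in every occurrence of $P$. Each $j+d$ with $j\in J$ therefore stays in its chain, and (2) still holds. Apply Lemma 6 with $a=i+d$ to obtain $C$ as an interval of pieces.

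**Step 3: rank and select in $C$.** All elements of $C$ have the same $k$-gram, so by Lemma 4 their suffix order is their code order. The rank $\mathrm{rank}_C(b)$ of an element $b$ in this order is thus one count from Lemma 5.

The $t$-th element $\mathrm{select}_C(t)$ has as its code the least pair whose count is at least $t$. Binary search over the pairs in $[0..2n]\times[1..m]$ finds it in $O(\log^3 n)$ time.

**Step 4: locate $J$ inside $C$.** Let $R=T[i+d..i+\ell)$. We claim that
$$\{j+d: j\in J\}=\{b\in C: T_b\text{ begins with }R\}.$$
The inclusion from left to right follows from (2) and $d+k\le\ell$. Conversely, each $b$ on the right is preceded by the first $d$ letters of $P$ and begins an occurrence of the remaining letters, so $b-d\in J$.

These elements are consecutive in the suffix order of $C$. Let $f$ be the number of elements of $C$ before them. We find $f$ by binary search for the least $t\le\mathrm{rank}_C(i+d)$ such that the suffix at $\mathrm{select}_C(t)$ begins with $R$. This takes $O(\log^4 n)$ time, which dominates the query.

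The suffixes starting in $J$ share their first $d$ letters, so the shift $j\mapsto j+d$ preserves their order. Therefore

$$\mathrm{ISA}[i]=g+\mathrm{rank}_C(i+d)-f,\qquad \mathrm{SA}[r]=\mathrm{select}_C(r-g+f)-d.\qquad∎$$

## 6. Proof of Theorem 1

Take $\ell=2k$. Let $F$ consist of all chains whose $k$-gram equals the $k$-gram of some position divisible by $k$. This is an $\ell$-cover: given $i$, choose $d\in[0..k-1]$ so that $k$ divides $i+d$.

To compute $F$, cut $[1..n]$ into $\lceil 2n/k\rceil$ *windows* of at most $k/2$ consecutive positions. Positions in one window with equal $k$-grams belong to the same chain. For each of the at most $n/k$ relevant grams and each window, one search in the $k$-gram tree finds a position in that window with that gram, if there is one. We compute its chain by Lemma 3, and remove duplicates by sorting. This gives $m=O((n/k)^2)$ chains in $\tilde O((n/k)^2)$ time.

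On each edit, we update the LCE structure and the two gram trees. We then rebuild $F$ and the structure of Section 4 from scratch. The total time is
$$\tilde O\bigl(k+(n/k)^2\bigr).$$

For texts of length at most a fixed capacity $N$, take $k=2\lceil N^{2/3}\rceil$. Edits then take $\tilde O(N^{2/3})$ time, and space and preprocessing time are $\tilde O(N)$. Proposition 7 answers the queries.

**Keeping $N=\Theta(n)$.** This is standard background rebuilding. When a phase starts with text length $n_0$, create an empty second instance of capacity $2n_0$, which will hold a prefix of the text. On each edit, apply the edit to that instance if it falls within the prefix, and append the next four letters of the text (or all that remain). This costs $O(1)$ extra edits.

After at most $\lceil n_0/3\rceil$ edits the new instance holds the whole text. It then takes over, and the next phase starts. During the two phases in which an instance exists, $n$ stays in $[n_0/3,\,2n_0]$, provided $n_0$ exceeds a constant. Texts of constant length are handled by brute force. So all bounds hold in the worst case in terms of the current length. ∎

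## 7. Proof of Theorem 2

It suffices to find a smaller cover. We use the bit-by-bit ruling set procedure of Awerbuch, Goldberg, Luby and Plotkin [7], with identifiers that need not be distinct. Its output plays the role of a string synchronizing set [8].

**Names.** Give each distinct $k$-gram a distinct $B$-bit *name*, where $B=\lceil\log_2 N\rceil$, and let each position store the name of its $k$-gram. A position entering the $k$-gram tree copies the name of a neighbour with the same gram, or takes an unused name if there is no such neighbour. A name is released when its last position leaves the tree. An edit thus changes names only within distance $k$ of the edited position.

**Marks.** Initially all positions are alive. In round $t=1,\dots,B$, simultaneously kill every live position whose name has $t$-th bit 1 and that is within distance $k$ of a live position whose name has $t$-th bit 0. *Mark* the final survivors. With $D=Bk$, the marks have three properties.

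- **(a)** Marked positions within distance $k$ have the same $k$-gram. Otherwise their names differ in some bit, and one of them would have been killed in that round.
- **(b)** Every position is within distance $D$ of a marked one. Indeed, a position killed in a round is within distance $k$ of a position that survives that round, and there are $B$ rounds.
- **(c)** Whether a position is marked depends only on the sequence of names within distance $D$ of it. By induction, its state after round $t$ depends only on the names within distance $tk$.

By (c), an edit changes marks only within distance $D+k$ of the edited position. We can recompute those marks by running the procedure on the positions within distance $2D+k$. Each round takes two scans, so this costs $O(BD)=\tilde O(k)$ time. The initial marking costs $\tilde O(n)$. We keep the marked positions in a balanced tree in text order.

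**The cover.** Let $F$ consist of the chains that contain a marked position, and put $\ell=4D+k$.

Suppose that the $\ell$-gram of $i$ contains no $\#$. By (b), applied to $i+2D$, there is a marked position $i+d$ with $D\le d\le3D$. One search finds it. If $j$ has the same $\ell$-gram as $i$, then the names at $j,\dots,j+4D$ equal those at $i,\dots,i+4D$. By (c), $j+d$ is marked too. Hence $F$ is an $\ell$-cover.

By (a), the marked positions in any one window belong to the same chain. We therefore obtain $F$ by applying Lemma 3 to one marked position from each window that has one, and removing duplicates. This gives $m\le\lceil2n/k\rceil$.

An edit now costs $\tilde O(\ell+n/k)=\tilde O(k+n/k)$. Take $k=2\lceil\sqrt N\rceil$, and keep $N=\Theta(n)$ as in Section 6. ∎
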